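\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{K-theoretic J-functions of Regular Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flag varieties and toric varieties are the two extreme cases of regular, or smooth projective toroidal, spherical varieties. We prove a mirror theorem in quantum K-theory for every regular variety whose spherical closure has no spherical root equal to twice a simple root. It holds in all Lie types, with no positivity assumption and no assumption that torus-invariant curves are isolated. On each closed orbit the formula combines the J-function of a flag variety, a toric hypergeometric factor, and an explicit product over the colors. As an application, we obtain formulas for all regular compactifications of reductive groups.
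\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

The K-theoretic J-function of a projective manifold collects Euler characteristics of powers of a cotangent line on spaces of genus zero stable maps \cite{GL,Lee}. It is well understood for two families of varieties with a group action. For flag varieties of type A there are the formulas of Givental and Lee \cite{GL} and of Taipale \cite{Tai}; see also \cite{GY,Yan}. For other types there is the work of Braverman and Finkelberg \cite{BF} and of Kato \cite{Ka}. Taipale closes by asking for the J-functions of toric varieties and for a comparison with those of flag varieties. The toric case was settled by Givental \cite{Giv}, who showed that a $q$-hypergeometric series is a value of the permutation-equivariant J-function.

Both families belong to the class of regular varieties \cite{BDP,BB}. So do the wonderful compactifications of groups and symmetric spaces \cite{DP}, and every spherical homogeneous space has a regular compactification. The usual methods do not apply directly to this class. The moduli spaces are obstructed, the invariant curves can move in families, and there is no substitute for the Quot scheme. The earlier computations known to us concern special cases, such as the quantum cohomology of toric fibrations \cite{Bro} and of horospherical varieties of Picard rank one \cite{GPPS}.

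This paper gives one formula for the whole class, apart from a single type of spherical root. Let $X$ be regular, with boundary divisors $E$ and colors $D$. Its closed orbits are copies of a flag variety $Z$. Put
\begin{equation}\label{eq:A}
A=\sum_n A_n y^n=\frac{\prod_{\alpha}(y^{\alpha^\vee};q)_\infty}{\prod_D (y_D;q)_\infty}\ \sum_{\beta}J^Z_\beta\, y^{\beta},
\qquad y^\beta=\prod_D y_D^{\beta\cdot D},
\end{equation}
where $\alpha^\vee$ runs over the classes of the Schubert lines of $Z$. Theorem \ref{thm:main} produces a value $I$ of the J-function of $X$ whose restriction to every closed orbit is
\[
I|_Z=\sum_{d}Q^d\,A_{(d\cdot D)_D}\prod_E\frac{\prod_{k=-\infty}^{0}(1-\OO(-E)q^k)}{\prod_{k=-\infty}^{d\cdot E}(1-\OO(-E)q^k)}.
\]
At torus-fixed points outside the closed orbits, $I$ is given by a finite recursion with no undetermined constants. As in the toric case, the input at which the J-function takes this value is usually nonzero. The excluded root is twice a simple root. It occurs for complete quadrics, and Section \ref{sec:further} shows that the formula fails in its presence.

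The proof divides out the toric factor and solves the localization relations for what remains, among functions that stay bounded at infinity in the torus. Global generation of the logarithmic tangent bundle keeps the polar parts bounded. A vanishing theorem on a compactification of the torus then confines all obstructions to subvarieties of rank one, where they can be computed.

Several tools are borrowed. Recognizing values of the J-function by localization is the method of Brown and Givental \cite{Bro,Giv}. We obtain the relations from the twisted bundles used for shift operators \cite{BMO,Ir}, and write them as congruences in the manner of \cite{Bri}. Boundedness arguments go back to Atiyah and Hirzebruch \cite{AH}. Our induction over fixed points is modelled on Okounkov's construction of stable envelopes \cite{Ok}.

\subsection{The J-function}\label{sec:J}

Let a torus $T$ act on a smooth projective variety $X$ with finitely many fixed points. We write $x$ for a point of $T$, use complex coefficients in K-theory, and set $\Bbbk=\C(q)$. Put
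\[
[a]_\infty=(aq;q)_\infty=\prod_{k\ge1}(1-aq^k),\qquad [a]_n=[a]_\infty/[aq^n]_\infty\quad(n\in\Z).
\]
Thus $1/[1]_n=0$ for $n<0$. Call $d\in H_2(X,\Z)$ effective if it is nonnegative on nef divisors. Let $|d|$ be its degree for a fixed ample divisor. ``Below $d$'' means in all degrees $e$ with $|e|<|d|$.

Let $Y\subset X$ be a smooth connected $T$-stable subvariety. We push its curve classes forward to $X$. For $t\in K_T(Y)[q^{\pm1}][[Q]]$ without constant term in $Q$, the permutation-equivariant J-function is
\[
\JJ^Y(t)=1+\frac{t(q)}{1-q}+\frac1{1-q}\sum_{n,d}Q^d\Big(ev_{0*}\frac{\OO^{vir}\otimes t(L_1)\otimes\cdots\otimes t(L_n)}{1-qL_0}\Big)^{S_n}.
\]
The pushforward is from $\overline M_{0,n+1}(Y,d)$. This is the function of \cite{Giv,GY} divided by $1-q$. The small J-function of \cite{GL,Tai} is $J^Y=\JJ^Y(0)=\sum J^Y_dQ^d$.

Let $\Exp h=\exp\sum_{k\geq 1} h(x^k,q^k,Q^k)/k$, with inverse $\Log$. Borrowing a term from \cite{KS}, call a series $f=1+O(Q)$ with coefficients rational in $(x,q)$ \emph{admissible} if $(1-q)\Log f$ has no pole along $q=c$ for any $c\in\C^*$. We use two results of Givental \cite[Parts III, IV]{Giv}; see also \cite[Section 3]{GY}.
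\begin{itemize}
\item[(G1)] If $f$ is a value of the J-function of a point at an input regular at roots of unity, then $(1-q)\Log f$ is regular at roots of unity.
\item[(G2)] If $\sum f_dQ^d$ is admissible, $a\neq1$ is a character and $\ell$ is an integral linear form, then $\sum [a]_{\ell(d)}^{\pm1}f_dQ^d$ is admissible.
\end{itemize}

\subsection{Regular varieties and wonderful varieties}\label{sec:reg}

The facts in this section can be found in \cite{BB}, \cite[Sections 29, 30]{Ti} and \cite[Sections 1.1, 1.2, 2.4]{BL}. Let $G$ be connected and reductive, with opposite Borel subgroups $B,B^-$ and $T=B\cap B^-$. Let $X$ be a smooth projective $G$-variety with an open $B$-orbit. Its \emph{colors} $D$ are the prime divisors stable under $B$ but not under $G$. It is \emph{regular} if no color contains a $G$-orbit.

In that case $X^T$ is finite. The $G$-stable prime divisors $E$ have simple normal crossings, and the components of their intersections are the orbit closures. Put $U_E=\OO(-E)$. The bundle $\TT=T_X(-\log\sum E)$ is globally generated. Its nonzero weights at $p\in X^T$ are those of $\mathfrak g/\mathfrak g_p$. For each closed orbit, the colors and the $E$ not containing that orbit form a basis of $\mathrm{Pic}\,X$.

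Let $G/H$ be the open orbit. The spherical closure of $H$ has a wonderful compactification $\widehat X$ \cite{Kn,Lu}, on which the center of $G$ acts trivially. There is an equivariant morphism $\pi:X\to\widehat X$. The colors of $X$ are the pullbacks of those of $\widehat X$, and $\pi$ maps each closed orbit isomorphically onto the unique closed orbit $Z\subset\widehat X$. The bundle $\TT_X$ is an extension of $\pi^*\TT_{\widehat X}$ by an equivariantly trivial bundle.

The variety $\widehat X$ has a unique $B^-$-fixed point $z\in Z$. The weights of $T_zZ$ are the positive roots outside a Levi subgroup. The normal weights are the \emph{spherical roots} $\sigma\in\Sigma$. They are linearly independent and orthogonal to the roots of that Levi subgroup. They index the boundary divisors $E_\sigma$, all of whose intersections are connected. Throughout we assume
\begin{equation}\tag{$*$}
\text{no element of $\Sigma$ is twice a simple root.}
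\end{equation}

Let $e_D\in H_2(\widehat X,\Z)$ be the basis dual to the colors. It generates the effective classes, and we identify $y_D$ with $Q^{e_D}$. A simple root $\alpha$ \emph{moves} $D$ if its minimal parabolic subgroup does not preserve $D$. The Schubert line $\alpha^\vee$ of $Z$ has class $\sum e_D$, summed over the colors moved by $\alpha$. There are two possibilities for such a line.
\begin{itemize}
\item[(a)] If $\alpha\in\Sigma$, it moves two colors. Each has $e_D\cdot E_\sigma\le0$ unless $\sigma$ is a simple root moving $D$.
\item[(b)] If $\alpha\notin\Sigma$, it moves one color, and $e_D\cdot E_\sigma=\langle\sigma,\alpha^\vee\rangle$.
\end{itemize}
No color is of both kinds. In particular, $e_D\cdot E_\sigma\le 0$ unless $D$ is moved by a root in the support of $\sigma$.

\subsection{Localization along walls}

A \emph{wall} $\W$ is a component of a hypersurface $aq^k=1$ in $T\times\C^*$, where $a\ne1$ is a character. The characters that agree on $\W$ with an integer power of $q$ form a cyclic group. Choose a generator $w$ such that $\epsilon:=wq^m$ equals $1$ on $\W$ with $m\ge0$, and call $m$ the \emph{level}. Let $\OO_\W$ be the ring of meromorphic functions on $T\times\{0<|q|<1\}$ with no pole along $\W$.

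Let $F$ be a component of $Y^{\ker w}$. Then $T$ acts on $F$ through $w:T\to\C^*$. Restrict the $\C^*$-equivariant bundles on $F$ to $F^T$, and replace $w$ by $\epsilon$. The resulting tuples span an $\OO_\W$-algebra $K(F;\W)\subset\OO_\W^{F^T}$. An element whose entries are units is invertible.

For $p,p'\in F^T$ define a curve class $\gamma(p,p')$ by $L|_{p'}=L|_p\,w^{L\cdot\gamma(p,p')}$ for all line bundles $L$. A \emph{cluster} is a collection of degrees $(d_p)_{p\in F^T}$ with $d_{p'}=d_p-m\gamma(p,p')$.

Order $F^T$ by the weights of an ample bundle; for $m>0$, do so in the direction of increasing $|d_p|$. The \emph{cell} of $p$ is the Bia{\l}ynicki-Birula cell whose closure contains only $p$ and earlier fixed points. For $m>0$ its cotangent weights are the $w^j$ with $j>0$, and the other fixed points $p'$ of its closure have $\gamma(p,p')$ effective and nonzero. Localizing the Euler characteristic on this closure gives, for $\phi\in K(F;\W)$, a relation
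\begin{equation}\label{eq:cell}
\sum_{p'}c_{p'}(\epsilon)\,\phi_{p'}\in\OO_\W,\qquad c_p=\prod_j(1-\epsilon^j)^{-1}.
\end{equation}
The product is over the cotangent weights $w^j$ of the cell. Conversely, a tuple on an initial segment of $F^T$ that satisfies the relation at each of its points extends to an element of $K(F;\W)$. Indeed, the structure sheaves of the closures of the opposite cells are triangular, with diagonal entries $1/c_p$. The relations are preserved by locally uniform limits, so convergent infinite products of classes are again classes.

A \emph{family} is a collection of rational functions $f_{p,d}(x,q)$ that vanish for noneffective $d$ and, as functions of $x$ over $\Bbbk$, have poles only on walls of positive level. Put $\Gamma_p=\prod_a[a]_\infty$, where $a$ runs over the weights of $T_p^*Y$. Consider the condition
\begin{equation}\tag{R}
(f_{p,d_p}\Gamma_p)_{p\in F^T}\in K(F;\W)\quad\text{for all walls, components and clusters.}
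\end{equation}
By (R) \emph{at} $(p,d)$ we mean the relations \eqref{eq:cell} at $p$ for the clusters with $d_p=d$. On a wall of positive level, $c_p\Gamma_p$ is a unit, so the relation determines $f_{p,d}$ modulo $\OO_\W$ from lower degrees. On a wall of level zero, $\Gamma$ is an invertible class and can be omitted.

\begin{lem}\label{lem:R}
\begin{enumerate}
\item Every value $f=\JJ^Y(t)$ satisfies \textup{(R)}, and each $f_p=\sum f_{p,d}Q^d$ is admissible.
\item A solution of \textup{(R)} below $d$ extends to degree $d$. The extensions form a coset of $K_T(Y)\otimes\Bbbk$.
\item Suppose that below $d$ a family satisfies \textup{(R)} and all $f_p$ are admissible. Then it agrees below $d$ with a value of $\JJ^Y$, at an input that is unique in those degrees.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The coefficients of $f$ lie in $K_T(Y)[q^{\pm1}]$ with the elements $1-aq^k$, $k\ge1$, inverted. This gives the position of the poles and the relations of level zero.

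Apply virtual localization \cite{Qu} at $p$. It expresses $f_p$ as the J-function of a point, whose input consists of $t|_p$ and the terms in which the zeroth marking lies on a noncontracted component \cite[Part II]{Giv}. In those terms $L_0$ has a nontrivial weight, because $p$ is isolated. So the input is regular at roots of unity, and (G1) gives admissibility.

Now let $m>0$. Choose a rational cocharacter $\kappa$ with $\langle w,\kappa\rangle=m$, and $r$ with $r\kappa$ integral. Form the $Y$-bundle with clutching function $\kappa$ over a projective line with a $\mu_r$-orbifold point at $\infty$. After adjoining $q^{1/r}$, the torus $T\times\C^*$ acts on it. The coordinate at $0$ has weight $q$, and $(x,q)$ acts by $x$ on the fiber over $0$ and by $x'=xq^\kappa$ on the fiber over $\infty$.

Take the open substack of twisted stable maps in a section class that have no bubble and no ordinary marking over $\infty$. At the ordinary markings insert $t(L)/(1-q)$, pushed forward from the fiber over $0$, and take $S_n$-invariants. Push forward by $ev_\infty$ to $Y^{\exp 2\pi i\kappa}$, which contains $F$. The subgroup $x'=1$ acts trivially on this target and has proper fixed locus in the moduli space. The pushforward is therefore defined after inverting elements $1-a(x')q^j$ with $j\ne0$. These are units along $\W$, since $x'$ and $q$ vary independently there.

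We compute the restriction of the pushforward to $p$ by localization for the full torus. A fixed map is the constant section through $p$ with a stable map to $Y$ attached over $0$. The attached maps contribute $f_p$. A cotangent weight $a$ at $p$ gives a normal line bundle of degree $-\langle a,\kappa\rangle$ on the section, whose cohomology has Euler class $(aq^{\lceil\langle a,\kappa\rangle\rceil};q)_\infty/[a]_\infty$. If $\langle a,\kappa\rangle\in\Z$, the target contributes a further factor $1-a(x')$. The constant sections through $p$ and $p'$ differ in class by $m\gamma(p,p')$. Hence, in a fixed total degree, the restrictions are
\[
f_{p,d_p}\Gamma_p\Big/\prod_a[aq^{\lfloor\langle a,\kappa\rangle\rfloor}]_\infty
\]
for a cluster $(d_p)$, and every cluster arises in this way. The fractional part of $\langle a,\kappa\rangle$ is constant on each $\ker w$-isotypic summand of $T^*Y|_F$. So the denominators form an element of $K(F;\W)$, and (R) follows.

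(2) The difference of two extensions is a tuple of Laurent polynomials satisfying the relations of level zero. By the localization theorem it lies in $K_T(Y)\otimes\Bbbk$ at every height one prime of $\Bbbk[T]$. That module is free, so the tuple lies in it. For existence, the linear term of (1) in $t$ gives a solution $\phi+O(Q)$ of (R) for every $\phi\in K_T(Y)$. By induction on degree, every solution below $d$ is the truncation of a $\Bbbk[[Q]]$-combination of these.

(3) Suppose that $f$ agrees with a value $f'$ below $e$. By (2), $\eta=f_e-f'_e$ lies in $K_T(Y)\otimes\Bbbk$. Comparing $\Log f_p$ with $\Log f_p'$ shows that $(1-q)\eta$ is a Laurent polynomial in $q$. Add $(1-q)\eta Q^e$ to the input and continue.
\end{proof}

\subsection{Bounded functions}

For a cocharacter $\rho$, write $\lim_\rho v=\lim_{s\to\infty}v(x\rho(s),q)$. A character $a$ is \emph{small} for $\rho$ if $\langle a,\rho\rangle<0$, and \emph{large} if $\langle a,\rho\rangle>0$. We say that $v$ is \emph{bounded along $\rho$} if the limit exists, and \emph{bounded} if it exists for every $\rho$. A bounded Laurent polynomial is constant in $x$.

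\begin{lem}[Interpolation]\label{lem:interp}
Let $P$ be a nonempty product of factors $1-aq^k$ with $a\ne1$. Let $v$ have poles only on walls. Suppose that for every wall
\[
v\equiv v_\W\pmod{P\OO_\W},
\]
where $v_\W$ has poles only on walls and is bounded along all $\rho$ with $\langle w,\rho\rangle=0$. Then $v+P\eta$ is bounded for some $\eta\in\Bbbk[T]$ in each of the following cases.
\begin{enumerate}
\item The characters $a$ generate a group of rank at least two.
\item $P=1-a$ with $a$ primitive.
\item The characters $a$ are powers of a primitive $a_0$. There are a cocharacter $\rho$ with $\langle a_0,\rho\rangle=0$ and a bounded function $v'$ of $a_0$, with poles only on walls, such that $\lim_\rho v_\W\equiv v'\pmod{P\OO_\W}$ whenever $\langle w,\rho\rangle=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth projective toric compactification $\overline T$ over $\Bbbk$ on which the characters of the finitely many relevant walls extend to maps to $\PP^1$. Let $\mathfrak D$ be the closure of the polar divisor of $v$, and $\mathfrak E$ that of the zero divisor of $P$. Over the torus, $v$ defines a section of $\OO(\mathfrak D)/\OO(-\mathfrak E)$.

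The closure of a wall meets the boundary divisor of a ray $\rho$ only if $\langle w,\rho\rangle=0$, and no other wall passes through a generic point of that intersection. So $v_\W$ extends the section across these points. The sheaf is a line bundle on the Cohen--Macaulay scheme $\mathfrak D+\mathfrak E$, and therefore the section extends everywhere. A lift to $H^0(\OO(\mathfrak D))$ is the function we want. The obstruction lies in $H^1(\overline T,\OO(-\mathfrak E))$.

The divisor $\mathfrak E$ is nef, and its polytope is the sum of the segments spanned by the characters $a$. By the Batyrev--Borisov vanishing theorem \cite[Theorem 9.2.7]{CLS}, $H^i(\OO(-\mathfrak E))=0$ unless $i$ is the dimension of this polytope. This proves (1).

In the other cases $\OO(-\mathfrak E)$ is pulled back by $a_0:\overline T\to\PP^1$, and its cohomology is computed on $\PP^1$. In (2) the group is $H^1(\PP^1,\OO(-1))=0$. In (3) there is nothing to prove if $\rho=0$. Otherwise we may assume that $\rho$ defines a boundary divisor. Cohomology on that divisor is computed on the same $\PP^1$, so restriction to it is injective on $H^1$. There $v'$ provides a lift.
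\end{proof}

We will need the following facts about flag varieties. Write $\beta=\sum\beta_\alpha\alpha^\vee$.

\begin{lem}\label{lem:flag}
\begin{enumerate}
\item The bounded solutions of \textup{(R)} on $Z$ are the multiples of $J^Z$ by series in $\Bbbk[[Q]]$.
\item If $\rho$ is regular dominant, then $\lim_\rho J^Z|_z=\prod_\alpha(Q^{\alpha^\vee};q)_\infty^{-1}$.
\item If $\langle\alpha,\rho\rangle<0$ and $\beta_\alpha>0$, then $\lim_\rho J^Z_\beta|_z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta\neq0$, and let $N=ev^{-1}(z)\subset\overline M_{0,1}(Z,\beta)$. This stack is smooth and proper. By \cite{KP} it is irreducible and unirational, so $\chi(N,\OO)=1$. We have
\[
(1-q)J^Z_\beta|_z=\chi\big(N,(1-qL)^{-1}\big).
\]
Localize with respect to $\rho$. Every term has a limit. The limit is zero except for the unique fixed component $N_0$ all of whose conormal weights are small. That component contributes $\chi(N_0,\lim_\rho(1-qL)^{-1})$.

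(1) We have just seen that $J^Z$ is bounded. The lowest term of any bounded solution is a class with constant restrictions, hence a scalar. Subtract the corresponding multiple of $J^Z$ and repeat.

(2) At a $T$-fixed map, the weight of $L$ is zero or a positive multiple of a cotangent weight at $z$. So $L$ is not large on $N_0$. The limit $j_\beta$ therefore equals $\chi(N_0,\OO)=\lim_\rho\chi(N,\OO)=1$ at $q=0$, and is $O(1/q)$ at $q=\infty$. The series $j=\sum j_\beta Q^\beta$ is admissible, because $J^Z|_z$ is and its denominators involving $x$ tend to $1$. Hence $(1-q)\Log j$ has no pole on the $q$-sphere. It equals its value at $q=0$, which is $\Log\sum Q^\beta=\sum Q^{\alpha^\vee}$.

(3) Pull back a cotangent vector of weight $e^{-\alpha}$ at $z$ by the derivative at the marking. This gives a section of $L$. It is nonzero at a map whose marked component is the Schubert line $\alpha^\vee$. Expanding along $N_0$, its weight is that of $L|_{N_0}$ times a product of small weights. Since $e^{-\alpha}$ is large, so is $L|_{N_0}$, and the limit vanishes.
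\end{proof}

\subsection{Removing the boundary}

Now let $X$ be regular. Call a pair $(p,d)$ \emph{allowed} if $d\cdot E\ge0$ for all $E\not\ni p$. Given a family $u$ indexed by allowed pairs, and an orbit closure $Y$, define
\begin{equation}\label{eq:fY}
f^Y_{p,d}=u_{p,d}\Big/\prod_{E\not\supset Y}[U_E|_p]_{d\cdot E}\qquad(p\in Y^T).
\end{equation}
We set $f^Y_{p,d}=0$ if the pair is not allowed.

Fix a wall, a component $F\subset X^{\ker w}$, and a cluster. The restriction of $U_E|_p\,q^{d_p\cdot E}$ to $\W$ does not depend on $p\in F^T$. Call $E$ \emph{negative} if this restriction is a negative integer power of $q$. A negative $E$ does not contain $F$. Let $F^\natural$ be the transversal intersection of $F$ with all the negative $E$. Its fixed points are exactly the $p$ for which $(p,d_p)$ is allowed. Put $\Gamma^{\log}_p=\prod_a[a]_\infty$, over the weights of $\TT^\vee|_p$. The logarithmic form of (R) is
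\begin{equation}\tag{L}
(u_{p,d_p}\Gamma^{\log}_p)_{p\in (F^\natural)^T}\in K(F^\natural;\W).
\end{equation}
It is inherited by restriction to orbit closures, and on a closed orbit it is (R).

On $F$, write $\TT^\vee=\bigoplus\TT^\vee_\chi$ for the decomposition under $\ker w$. Here $\chi$ runs over characters of $T$ modulo powers of $w$.

\begin{lem}\label{lem:L}
Suppose that $u$ satisfies \textup{(L)} below $d$.
\begin{enumerate}
\item For every orbit closure $Y$, the family $f^Y$ satisfies \textup{(R)} below $d$.
\item Let $(p,d)$ be allowed, and put $K_p=\prod_{E\ni p,\ d\cdot E>0}[U_E|_p]_{d\cdot E}$. On a wall of positive level, \textup{(L)} at $(p,d)$ has the form
\begin{equation}\label{eq:rec}
u_{p,d}\equiv\sum_{p'\neq p}b_{p'}(\epsilon,q)\,u_{p',\,d-m\gamma(p,p')}\prod_{\chi\ne1}\frac{R_{\chi,p'}}{R_{\chi,p}}\pmod{K_p\OO_\W}.
\end{equation}
The sum is over the fixed points in the closure of the cell of $p$ in $F^\natural$. If $\langle w,\rho\rangle=0$, each ratio $R_{\chi,p'}/R_{\chi,p}$ is bounded along $\rho$. It tends to $1$ if $\chi$ is small. It tends to $0$ if $\chi$ is large and $\det\TT^\vee_\chi$ has different weights at $p$ and $p'$.
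\item Let $Y$ be a component of $\bigcap_{d\cdot E<0}E$. At the points of $Y^T$, condition \textup{(L)} in degree $d$ is equivalent to \textup{(R)} for $f^Y$ in degree $d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Up to a fixed power of $[1]_\infty$, the entry $f^Y_{p,d_p}\Gamma_p$ equals
\[
u_{p,d_p}\Gamma_p^{\log}\prod_{E\not\supset Y}[U_E|_p\,q^{d_p\cdot E}]_\infty .
\]
The factor of $E$ is an invertible class if $E$ is not negative. If $E$ is negative, it is an invertible class times the class of $\OO_E$. So on a component of $F\cap Y$, the tuple in (R) is obtained from the tuple in (L) by restricting to $F^\natural\cap Y$, pushing forward, and multiplying by a unit.

(2) Choose a representative for each $\chi$, and let $\chi w^j$ be the weights of $\TT^\vee_\chi|_p$. For a large integer $r$, put
\[
R_{\chi,p}=\prod_j\ \prod_{k=1-mj}^{r}(1-\chi\epsilon^jq^k).
\]
Then $\Gamma^{\log}_p/\prod_\chi R_{\chi,p}=\prod_{\chi,j}[\chi\epsilon^jq^r]_\infty$ is an invertible class. So \eqref{eq:cell} gives \eqref{eq:rec} with $b_{p'}=-c_{p'}R_{1,p'}/(c_pR_{1,p})$, modulo $(c_pR_{1,p})^{-1}\OO_\W$.

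The order of $R_{1,p}$ along $\W$ is the number of weights $w^j$ of $\TT^\vee|_p$ with $j>0$. The remaining cotangent weights of the cell are the $U_E|_p=w^j$ with $j>0$ and $E$ not negative, that is, with $0<mj\le d\cdot E$. These correspond exactly to the factors of $K_p$ that vanish on $\W$. This identifies the modulus.

If $\chi$ is small, then $R_{\chi,p}\to1$. If $\langle\chi,\rho\rangle=0$, then $R_{\chi,p}$ is constant along $\rho$. If $\chi$ is large, the ratio is asymptotic to a nonzero multiple of $\chi^{mn}$, where
\[
n=\gamma(p,p')\cdot c_1(\TT_\chi^\vee)
\]
is the change in $\sum j$ from $p$ to $p'$, computed along a chain of curves in $F$. The dual of $\TT^\vee_\chi$ is a summand of $\TT|_F$, so it is globally generated. Hence $n\le0$.

(3) At level zero, $F^\natural$ agrees near $Y$ with $F\cap Y$, and the two tuples differ by an invertible class. At positive level, both conditions prescribe $u_{p,d}$ modulo $K_p\OO_\W$. A local solution of (L) extends to a class on $F^\natural$, and so gives a local solution of (R) as in (1). The two prescriptions therefore agree.
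\end{proof}

For bounded solutions, the behavior at roots of unity need only be checked on the closed orbits.

\begin{prop}\label{prop:crit}
Let $u$ be a bounded solution of \textup{(L)} with $u_{p,0}=1$. Suppose that $f^X_p$ is admissible at one fixed point of each closed orbit. Then $f^X$ is a value of $\JJ^X$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:R} and \ref{lem:L}, it suffices to show that every $f^X_p$ is admissible. Put
\[
g_p=\sum_eQ^e\,u_{p,e}\Big/\prod_{E\not\ni p}[1]_{e\cdot E}.
\]
Its coefficients are bounded, and so are those of $\Log g_p$. By (G2), the series $g_p$ and all the $f^Y_p$ with $p\in Y$ are admissible up to the same degree. Suppose that they are admissible below $d$, for all $p$. The allowed degrees at $p$ form a monoid, so $\Log g_p$ has a term of degree $d$ only if $p$ lies in a component $Y$ of $\bigcap_{d\cdot E<0}E$.

By Lemma \ref{lem:R}, $f^Y$ agrees below $d$ with a value $f'$ of $\JJ^Y$, and $\eta=f^Y_d-f'_d$ lies in $K_T(Y)\otimes\Bbbk$. Apply to $f'_p$ the factors that turn $f^Y_p$ into $g_p$. The result $g'_p$ is admissible, and
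\[
(\Log g_p)_d-(\Log g'_p)_d=K_p\,\eta|_p .
\]
Suppose that $(1-q)\eta$ has a pole at $q=c\in\C^*$, with leading coefficient $\bar\eta\ne0$ in $K_T(Y)$. Then $K_p(x,c)\,\bar\eta|_p$ is a bounded Laurent polynomial, hence a constant. Each $K_p(x,c)$ is either $1$ or a nonunit, so each $\bar\eta|_p$ is constant. These constants all equal the rank of $\bar\eta$. But $Y$ contains a closed orbit, and at the given point of that orbit $\bar\eta|_p=0$. So $\bar\eta=0$, a contradiction.
\end{proof}

\section{The J-function of a wonderful variety}

We first take $X=\widehat X$, since the general case will be pulled back from this one. We may assume that $G$ is adjoint, so that roots are primitive characters of $T$.

\begin{thm}\label{thm:wond}
Let $X$ be the wonderful compactification attached to a spherically closed subgroup, and assume $(*)$. There is a unique bounded solution $u$ of \textup{(L)} whose restriction to $Z$ is the series $A$ of \eqref{eq:A}. The series $I$ with
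\[
I|_p=\sum_dQ^d\,u_{p,d}\Big/\prod_\sigma[U_{E_\sigma}|_p]_{d\cdot E_\sigma}
\]
is a value of $\JJ^X$.
\end{thm}

\begin{proof}
The series $A|_z$ is a product of admissible series. So the last assertion follows from the first, by (G2) and Proposition \ref{prop:crit}.

Consider two bounded solutions that agree below $d$. Their difference in degree $d$ has no poles, so it is constant at each fixed point of the connected variety $Y=\bigcap_{d\cdot E<0}E$. By the relations of level zero, these constants are equal. Thus \emph{a bounded solution is determined by its restriction to $z$}, in any initial range of degrees. This proves uniqueness.

For existence, start with $u_{p,0}=1$ and suppose that $u$ has been constructed below $d$. By Lemmas \ref{lem:R}(2) and \ref{lem:L} there is a solution $v=(v_p)_{p\in Y^T}$ of (L) in degree $d$. We are free to add to it
\begin{equation}\label{eq:free}
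\eta\prod_{d\cdot E>0}[U_E]_{d\cdot E},\qquad\eta\in K_T(Y)\otimes\Bbbk .
\end{equation}
We will first arrange that $v_z=A_d|_z$, and then make the other $v_p$ bounded. By Lemma \ref{lem:flag}(1), the resulting solution equals $A$ on all of $Z$.

\medskip\noindent\emph{Step 1: the point $z$.}
Both $v|_Z$ and $A_d$ extend the same solution of (R) on $Z$. So $\delta=v_z-A_d|_z$ is a Laurent polynomial. We must show that it is divisible by $K_z$, which is squarefree.

Let $\W$ be a wall on which $K_z$ vanishes. It is a component of $e^{-\sigma}q^k=1$ for some $\sigma\in\Sigma$ and $1\le k\le d\cdot E_\sigma$. Let $v_\W$ be the right side of \eqref{eq:rec}. On $\W$ we have $\delta=v_\W-A_d|_z$, and this is bounded along every $\rho\perp\sigma$. Hence $\delta|_\W$ is a bounded regular function, so it is constant. It suffices to find one $\rho\perp\sigma$ with
\begin{equation}\label{eq:goal}
\lim\nolimits_\rho v_\W\equiv\lim\nolimits_\rho A_d|_z\pmod{(1-\epsilon)\OO_\W}.
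\end{equation}

Let $X^\sigma=\bigcap_{\sigma'\ne\sigma}E_{\sigma'}$. Let $\nu$ be a dominant cocharacter that vanishes on exactly the simple roots in the support of $\sigma$. Let $X_\sigma$ be the component of $(X^\sigma)^\nu$ through $z$. It is a wonderful variety of rank one for a Levi subgroup, with boundary $Z_\sigma=X_\sigma\cap Z$. We use the classification of these varieties \cite{Ak}, \cite[Section 1.1.6]{BL}. The root $2\alpha$ is excluded by $(*)$, and the root $2\alpha_1+\alpha_2$ of $G_2$ does not occur for a spherically closed subgroup. The remaining roots fall into two cases.

\medskip\noindent\emph{Case I.}
For $\sigma=\alpha_1+\dots+\alpha_r$ of type $A_r$, $r\ge1$, the variety $X_\sigma$ is $\PP^r\times(\PP^r)^*$ and $Z_\sigma$ is the incidence divisor. For the following roots, $X_\sigma=\PP(V)$ with $\dim V\ge4$, and $Z_\sigma$ is a smooth quadric:
\begin{gather*}
\alpha+\alpha'\ (A_1\times A_1),\qquad 2\omega_1\ (D_r,\ r\ge3),\qquad 2\omega_1\ (B_r,\ r\ge2),\\
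2\omega_3\ (B_3),\qquad 2\omega_1\ (G_2).
\end{gather*}
The lines of $X_\sigma$ have the classes $e_D$, for the colors $D$ moved by the support of $\sigma$.

Let $u^\sigma_{p,e}=J^{X_\sigma}_e|_p\,[U_{E_\sigma}|_p]_{e\cdot E_\sigma}$. Since $Z_\sigma$ is nef on $X_\sigma$, Lemma \ref{lem:L}(3) and induction show that $u^\sigma$ satisfies (L) on $X_\sigma$. We check that it is bounded, using the J-function of projective space \cite{GL}. At the fixed point $(i,j)$ of $\PP^r\times(\PP^r)^*$, and at the fixed point $i$ of $\PP(V)$, its coefficients are respectively
\[
\frac{[x_i/x_j]_{a+b}}{\prod_k[x_i/x_k]_a\prod_k[x_k/x_j]_b}
\qquad\text{and}\qquad
\frac{[x_i^2]_{2a}}{\prod_k[x_i/x_k]_a}.
\]
Here the $x_k$ are the weights of the underlying representation. The numerators are constant if $i=j$, or if $x_i=1$. Otherwise the first denominator contains $[x_i/x_j]_a[x_i/x_j]_b$. The second contains $[x_i^2]_a[x_ix_k]_a[x_i/x_k]_a$ for some $k$, because $\dim V\ge4$. So both functions are bounded. At $z$, their limits along a regular dominant cocharacter are $1/([1]_a[1]_b)$ and $1/[1]_a$.

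Now put
\[
\tilde u=u^\sigma\Big/\prod_{D'}(y_{D'};q)_\infty,
\]
where $D'$ runs over the colors not moved by the support of $\sigma$. These satisfy $e_{D'}\cdot E_\sigma\le0$. Multiplying by $y_{D'}$ can therefore only shrink the varieties $F^\natural$. So $\tilde u$, restricted to allowed pairs, is a bounded solution of (L) on $X_\sigma$ in all degrees.

On $X_\sigma$ no weight of $\TT^\vee$ is large for $\nu$, since this holds at $z$. By Lemma \ref{lem:L}(2), the operation $\lim_\nu$ turns the relations for $X^\sigma$ into the relations for $X_\sigma$. In the same way it turns those for $Z$ into those for $Z_\sigma$. Hence $\lim_\nu A$ and $\tilde u|_{Z_\sigma}$ are both scalar multiples of $J^{Z_\sigma}$.

At $z$ the coefficients of $A$ are power series in the characters $e^{-\alpha}$, and every regular dominant limit extracts the constant term. By Lemma \ref{lem:flag}(2), both $\lim_\nu A|_z$ and $\tilde u_z$ have constant term $\prod_D(y_D;q)_\infty^{-1}$. So $\lim_\nu A=\tilde u$ on $Z_\sigma$. By uniqueness on $X_\sigma$,
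\begin{equation}\label{eq:model}
\lim\nolimits_\nu u=\tilde u\quad\text{on $X_\sigma$, below $d$.}
\end{equation}
The relation satisfied by $\tilde u$ at $(z,d)$ is now \eqref{eq:goal}, with $\rho=\nu$.

\medskip\noindent\emph{Case II.}
Here $\sigma$ is a short root, given in Bourbaki's notation by the following table.
\[
\begin{array}{c|cccc}
\text{support}&B_r\ (r\ge2)&C_r\ (r\ge3)&F_4&G_2\\ \hline
\sigma&\varepsilon_1&\varepsilon_1+\varepsilon_2&\varepsilon_1&\alpha_1+\alpha_2\\
\alpha_0&\alpha_1&\alpha_2&\alpha_4&\alpha_2\\
\theta&\varepsilon_1-\varepsilon_2&2\varepsilon_2&\varepsilon_1-\varepsilon_2&\alpha_2
\end{array}
\]
In each column, $\alpha_0$ is the only simple root with $\langle\sigma,\alpha_0^\vee\rangle>0$. The root $\theta$ is positive. Its $\sigma$-string is $\theta,\theta-\sigma,\dots,\theta-l\sigma$ with $l\ge2$, and all terms after the first are negative. Either $\theta=\alpha_0$, or $\sigma,\theta,\alpha_0$ are linearly independent. So we can choose $\rho\perp\sigma$ with $\langle\theta,\rho\rangle<0$ and $\langle\alpha_0,\rho\rangle<0$. We claim that both sides of \eqref{eq:goal} vanish.

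By (a) and (b) of Section \ref{sec:reg}, $\alpha_0$ moves a single color $D_0$, no other root moves $D_0$, and $D_0$ is the only color with $e_D\cdot E_\sigma>0$. Hence $y_{D_0}$ cancels from the scalar factor in \eqref{eq:A}. By Lemma \ref{lem:flag}(3), $\lim_\rho A|_z$ does not involve $y_{D_0}$ at all. Since $d\cdot E_\sigma>0$, this gives $\lim_\rho A_d|_z=0$.

The component $F$ of $X^{\ker\sigma}$ through $z$ is a surface in $X^\sigma$. Modulo $\sigma$, the weight $\theta$ occurs once in $\TT|_z$, so it defines a line bundle summand of $\TT|_F$. The dual weight is large for $\rho$. By Lemma \ref{lem:L}(2), it remains to show that this line bundle does not have weight $\theta$ at any fixed point $p\ne z$ of $F$.

Each component of $F\cap Z$ is a Weyl translate of the root curve of $\sigma$ through $z$. So it has self-intersection $\langle\sigma,\sigma^\vee\rangle=2$ in $F$. By the Hodge index theorem there is only one component. Its other fixed point is $s_\sigma z$, where the weight is $s_\sigma\theta\ne\theta$.

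Any other $p$ lies in the open orbit of $X^\sigma$. Since $T_pF=(\mathfrak g/\mathfrak g_p)^{\ker\sigma}$ has dimension two, neither $\sigma$ nor $-\sigma$ is a root of $\mathfrak g_p$. Suppose that the weight at $p$ is $\theta$. Then $\mathfrak g_p$ contains the roots $\theta-i\sigma$ for $1\le i\le l$. The summand of $\TT|_F$ belonging to $-\theta$ has rank at most $l$, as one sees at $z$. So $\mathfrak g_p$ also contains a root $-\theta+j\sigma$ with $0\le j\le l$. Since $l\ge2$, we can choose $i$ with $|i-j|=1$. Taking the bracket makes $\sigma$ or $-\sigma$ a root of $\mathfrak g_p$, a contradiction.

This proves \eqref{eq:goal} in both cases. Using \eqref{eq:free}, we may now assume that $v_z=A_d|_z$.

\medskip\noindent\emph{Step 2: the other fixed points.}
Choose a generic dominant cocharacter $\lambda$. The cells
\[
C_p=\{y\in Y:\lim_{s\to\infty}\lambda(s)y=p\}
\]
are $B^-$-stable. The closure of each contains $z$, the only $B^-$-fixed point, and $C_z=\{z\}$. Order $Y^T$ by the weights of an ample bundle, starting with $z$.

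Let $p\neq z$, and suppose that $v$ is bounded at all earlier points. Put $P=K_p\prod_a(1-a)$, where $a$ runs over the cotangent weights of $C_p$. In \eqref{eq:free}, take for $\eta$ a multiple of the structure sheaf of the closure of the opposite cell. This adds any multiple of $P$ to $v_p$ and leaves the earlier points unchanged.

The general hypothesis of Lemma \ref{lem:interp} holds for $v_p$ and $P$. At positive level it follows from \eqref{eq:rec}. At level zero it follows from \eqref{eq:cell}, which involves only earlier points and has coefficients depending only on $w$. So case (1) of that lemma makes $v_p$ bounded, unless all the characters in $P$ are proportional.

Suppose that they are. Then a subtorus of codimension one fixes $\overline{C}_p$ pointwise. A root subgroup of $B^-$ that does not commute with this subtorus must also act trivially on $\overline C_p$. Since $p$ is not fixed by $B^-$, the subtorus is $\ker\alpha$ for a simple root $\alpha$. Thus $p$ lies in the component $F$ of $Y^{\ker\alpha}$ through $z$. By $(*)$, the tangent weights at $z$ leave two possibilities.

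The first is that $F$ is the Schubert line and $p=s_\alpha z$. Then no boundary divisor of $Y$ has normal weight proportional to $\alpha$ at $p$. So $K_p=1$ and $P=1-e^{\alpha}$, and case (2) of Lemma \ref{lem:interp} applies.

The second is that $\alpha\in\Sigma$ and $F=X_\alpha=\PP^1\times\PP^1$. Take $\nu$ and $\tilde u$ as in Case I. We claim that $\lim_\nu v_{p'}=\tilde u_{p',d}$ at all earlier points $p'$ of $F$. This is known at $z$. At each later point, \eqref{eq:model} and induction show that the difference is a bounded Laurent polynomial divisible by $1-e^\alpha$, so it is zero. The relations at $(p,d)$ therefore tend along $\nu$ to those satisfied by $\tilde u_{p,d}$. Case (3) of Lemma \ref{lem:interp} applies, with $\rho=\nu$ and $v'=\tilde u_{p,d}$.

After finitely many steps all the $v_p$ are bounded, and we set $u_{p,d}=v_p$.
\end{proof}

The relations of level zero show that $u_{p,d}$ and $A_d|_z$ have the same value at $x=1$, for every allowed pair. A bounded function is determined by its polar parts and one value. So \eqref{eq:rec} computes each $u_{p,d}$ from $A$ in finitely many steps.

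\section{The J-function of a regular variety}

\begin{thm}\label{thm:main}
Let $X$ be a regular $G$-variety satisfying $(*)$, and let $\hat u$ be the solution on $\widehat X$ given by Theorem \ref{thm:wond}. There is an input $t\in K_T(X)[q^{\pm1}][[Q]]$ such that $I=\JJ^X(t)$ satisfies
\[
I|_p=\sum_{d:\ (p,d)\ \mathrm{allowed}}Q^d\,\frac{\hat u_{\pi(p),\,\pi_*d}}{\prod_E[U_E|_p]_{d\cdot E}}\qquad\text{for all }p\in X^T.
\]
In particular, on every closed orbit $Z$,
\[
I|_Z=\sum_{d\in H_2(X,\Z)}Q^d\,\frac{A_{(d\cdot D)_D}}{\prod_E[\OO(-E)|_Z]_{d\cdot E}},
\]
where $A_n=0$ unless all $n_D\ge0$.
\end{thm}

\begin{proof}
Write $\pi^*E_\sigma=\sum a_{\sigma E}E$, with $a_{\sigma E}\ge0$. If $(p,d)$ is allowed, then so is $(\pi(p),\pi_*d)$. We can therefore define $u_{p,d}=\hat u_{\pi(p),\pi_*d}$. These functions are bounded.

We first check that $u_{p,d}\ne0$ forces $d$ to be effective. A nef bundle on $X$ is globally generated. So it has a $B$-eigensection that does not vanish identically on a chosen closed orbit in $\overline{Gp}$. The divisor of this section involves only colors and divisors $E\not\ni p$, and $d$ is nonnegative on all of these.

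Next we verify (L). Fix a wall, a component $F$ and a cluster on $X$. If no power of $w$ lies in the root lattice, then $\pi(F)$ is a point and $u$ has no pole along the wall. Since $\Gamma^{\log}$ is pulled back from $\widehat X$ up to a constant, the tuple in (L) is then constant.

Otherwise let $w^l$ be the least positive power in the root lattice. Then $\W$ maps to a wall $\widehat\W$ with equation $\epsilon^l=1$. The component $F$ maps into a component $\widehat F$ for this wall, and the cluster maps into a cluster. Suppose that $E_\sigma$ is negative for that cluster. Then some $E$ with $a_{\sigma E}>0$ either contains $F$ or is negative. Hence $\pi(F^\natural)\subset\widehat F^\natural$. Condition (L) on $X$ follows by pulling back the class on $\widehat F^\natural$.

Finally, let $p$ be the point over $z$ in a closed orbit. Let $y_D$ and $y_E$ be the Novikov variables dual to the basis of $\mathrm{Pic}\,X$ formed by the colors and the $E\not\ni p$. Then
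\[
\sum_dQ^d\,u_{p,d}\Big/\prod_{E\not\ni p}[1]_{d\cdot E}=A|_z\prod_{E\not\ni p}(y_E;q)_\infty^{-1},
\]
which is admissible. By (G2), so is $f^X_p$. Proposition \ref{prop:crit} completes the proof.
\end{proof}

The input $t$ lies in unlocalized K-theory. We may therefore set $x=1$ and obtain a value of the nonequivariant J-function of $X$, with the same formula on the closed orbits.

\subsection{Application: flag varieties, toric varieties and group compactifications}

If $X=Z$, the two products in \eqref{eq:A} cancel and $I=J^Z$. If $G$ is a torus, then $Z$ is a point, $A=1$, and Theorem \ref{thm:main} is Givental's toric theorem. In general $A$ depends only on the open orbit, and the choice of compactification enters only through the toric factor. The two products also cancel whenever no spherical root is a simple root or a sum of two orthogonal simple roots. In that case $A$ is a specialization of $J^Z$.

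Now let $X$ be a regular compactification of a connected reductive group $K$, with $G=K\times K$. The spherical roots have type $A_1\times A_1$, so $(*)$ holds. There is one color $D_i$ for each simple root of $K$. Each closed orbit is a product of two copies of the complete flag variety $\mathcal B$ of $K$, and every fixed point lies in a closed orbit. Expanding $(y_{D_i};q)_\infty$ gives the following.

\begin{cor}
Let $X$ be a regular compactification of a connected reductive group. There is a unique value $I$ of $\JJ^X$ whose restriction to each closed orbit $Z\cong\mathcal B\times\mathcal B$ is
\[
\sum_d\frac{Q^d}{\prod_E[\OO(-E)|_Z]_{d\cdot E}}\ \sum_{\beta_i+\beta_i'+k_i=d\cdot D_i}J^{\mathcal B}_\beta\boxtimes J^{\mathcal B}_{\beta'}\ \prod_i\frac{(-1)^{k_i}q^{k_i(k_i-1)/2}}{[1]_{k_i}} .
\]
The inner sum is over nonnegative $\beta_i,\beta_i',k_i$.
\end{cor}

In type A, the formulas for $J^{\mathcal B}$ in \cite{Tai,Yan} make every coefficient a finite $q$-hypergeometric sum. This covers the varieties of complete collineations of square matrices.

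\section{Directions for further research}\label{sec:further}

Hypothesis $(*)$ cannot be dropped. Let $X=\PP^2$ with a conic as boundary, and let $x$ be the cotangent weight of the conic at $z$. In degree one, every value of $\JJ^X$ has
\[
u_{z,1}\equiv\frac{[x^2]_2}{[1]_1[x]_1[x^2]_1}=\frac{1+xq}{1-q}\pmod{[x^2]_2}.
\]
So $u_{z,1}$ is a Laurent polynomial in $x$ with different values at $x=\pm q^{-1}$, and it is never bounded. Complete quadrics therefore need a formula of a different shape, which we have not found.

Two other problems remain. One is to treat smooth spherical varieties that are not toroidal, where the logarithmic tangent bundle is no longer available. The other is to find a closed expression for the input $t$ of Theorem \ref{thm:main}, and to pass from $I$ to the small J-function.

\end{document}
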